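\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Imag}{Im}

\title[Abelian solitons and bielliptic curves]{Abelian solitons, bielliptic curves, and KP solutions elliptic in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

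\begin{document}

\begin{abstract}
A pointed curve of genus $g$ is a $k$-abelian soliton if its first $k$ KP flows span a $k$-dimensional proper abelian subvariety of the Jacobian. Donagi and Previato asked for a description of these curves, and examples were known for $k=1$ and $k=g-1$. Abelian solitons are shown to exist between these extremes. For $k=2$ they occur in every genus $g\ge 3$ and are dense among bielliptic curves with a marked ramification point. The resulting solutions of the KP equation are elliptic in both $x$ and $y$, and the two elliptic curves can be prescribed up to isogeny. Real non-singular solutions elliptic in $x$ and $y$ also exist in every genus $g\ge 3$. We further obtain $k$-abelian solitons of genus $k+2$ for $k=3,4,5,6$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Our aim is to show that abelian solitons of the KP hierarchy exist in intermediate dimensions. The results are these.
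\begin{enumerate}
\item For every $g\ge 3$ and any two elliptic curves $E$ and $E'$, there is a pointed curve of genus $g$ whose first and second KP flows are tangent to elliptic curves isogenous to $E$ and $E'$. Such curves are dense among bielliptic curves with a marked ramification point (Theorem~\ref{thm:main}).
\item For $g\ge 4$, a dense set of these solitons lie on smooth two-dimensional components of the locus of all $2$-abelian solitons. The periods of the two elliptic curves are local coordinates there (Theorem~\ref{thm:component}).
\item For every $g\ge 3$, the KP-II equation has real non-singular solutions of genus $g$ that are elliptic in both $x$ and $y$ (Theorem~\ref{thm:real}).
\item For $2\le k\le 6$ there are $k$-abelian solitons of genus $k+2$. For $k\le 4$ they are dense in $\cM_{k+2,1}$ (Theorem~\ref{thm:codim2}).
\end{enumerate}
Curves are smooth, projective and complex. Density refers to the classical topology unless the Zariski topology is named.

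A curve $C$ of genus $g$, a point $p\in C$ and a local coordinate at $p$ determine constant vector fields $U_1,U_2,\dots$ on $\Jac(C)$, the \emph{KP flows}. By Krichever's theorem \cite{K1} there is a constant $c$ such that
\begin{equation}
\label{eq:u}
u(x,y,t)=2\,\partial_x^2\log\theta(xU_1+yU_2+tU_3+Z)+c
\end{equation}
solves the KP equation
\begin{equation}
\label{eq:KP}
3u_{yy}=(4u_t-6uu_x-u_{xxx})_x .
\end{equation}
Here $\theta$ is the Riemann theta function of $C$ and $Z$ is a constant vector. If $U_1$ is tangent to an elliptic curve in $\Jac(C)$, then $u$ is elliptic in $x$. These \emph{elliptic solitons} are governed by the Calogero--Moser system \cite{AMM,K2} and by the tangential covers of Treibich and Verdier \cite{TV}. Colombo, Pirola and Previato \cite{CPP} proved that they are dense in moduli.

Donagi and Previato \cite{DP} posed the problem of describing the moduli of \emph{$k$-abelian solitons}, for which $U_1,\dots,U_k$ are tangent to an abelian subvariety of dimension $k<g$. They constructed the \emph{co-elliptic} solitons, which have $k=g-1$. They also showed that this construction does not extend to higher codimension, and that several constructions from fibered products and abelian covers fail. To our knowledge, no example with $1<k<g-1$ and $U_1,\dots,U_k$ independent has appeared since. The abelian solutions of Krichever and Shiota \cite{KS} form a wider class, because only $U_1$ is required to be tangent to the subvariety.

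A count of parameters shows the difficulty. The soliton condition consists of $2k(g-k)$ equations on the $3g-2$ moduli of $(C,p)$, so for $k=2$ it is overdetermined once $g>6$. We reduce the number of equations by a symmetry. If an involution of $C$ fixes $p$, then the odd flows are tangent to its Prym variety and the even flows to the Jacobian of the quotient. When the quotient is elliptic, the second flow closes up automatically. There remain $2g-4$ equations on $2g-2$ moduli, and we prove that they are independent.

This settles the existence of abelian solitons in the intermediate range, and it settles it in every genus for $k=2$. It is not a complete classification. We do not determine all pairs $(k,g)$ that occur, nor all components of the moduli for $k=2$.

Deducing density from the surjectivity of the differential of a real period map is Green's method \cite{CHM}. It was applied to Jacobians in \cite{CP,CPP}. The pencil of differentials in Section~\ref{sect:bielliptic} is the real-normalized pencil of Grushevsky and Krichever \cite{GK}, and its common zeros play the same role as in their work and in that of Carberry and Schmidt \cite{CS}. To verify the rank conditions we use monodromy. It lets us replace a transcendentally defined space of differentials by a general one.

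Section~\ref{sect:solitons} restates the soliton condition in terms of cohomology, and Section~\ref{sect:deformation} computes the differential of the associated period map. The density criterion is proved in Section~\ref{sect:criterion}. We apply it to bielliptic curves in Section~\ref{sect:bielliptic}, treat real curves in Section~\ref{sect:real}, and end with the case of codimension two.

\section{KP flows and abelian solitons}
\label{sect:solitons}

We begin by expressing the soliton condition as the rationality of a subspace of $H^1(C,\RR)$.

Let $z$ be a local coordinate at $p$, and let $K$ be the canonical sheaf of $C$. The flow $U_j\in H^1(C,\cO_C)$ is the class of the cocycle $z^{-j}$. Under Serre duality it is the functional $\alpha\mapsto \operatorname{res}_p(z^{-j}\alpha)$ on $H^0(C,K)$. Hence the span of $U_1,\dots,U_k$ is the annihilator of
\begin{equation}
\label{eq:V}
V=H^0(C,K(-kp)).
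\end{equation}
It does not depend on $z$, and it has dimension $k$ exactly when $h^0(C,\cO(kp))=1$.

\begin{Def}
Let $1\le k<g$. We call $(C,p)$ a \emph{$k$-abelian soliton} if $U_1,\dots,U_k$ form a basis of the tangent space of an abelian subvariety of $\Jac(C)$.
\end{Def}

Asking for a basis rules out degenerate cases, such as solutions of the KdV equation, for which $U_2=0$.

Assume from now on that $h^0(C,\cO(kp))=1$, so that $\dim V=g-k$. Write $H=H^1(C,\CC)$, with real and rational forms $H_\RR$ and $H_\QQ$, and regard $F=H^0(C,K)$ as a subspace of $H$. Orthogonal complements are taken for the cup product. For differentials of the second kind it is given by
\begin{equation}
\label{eq:cup}
\langle\alpha,\beta\rangle=2\pi i\sum_{x\in C}\operatorname{res}_x\Big(\beta\int\alpha\Big).
\end{equation}

A section of $K((k+1)p)$ has no residue and so has a class in $H$. If it is exact it vanishes, because $h^0(C,\cO(kp))=1$. Its class is orthogonal to $V$ by (\ref{eq:cup}), since an element of $V$ has a local primitive vanishing to order $k+1$ at $p$. Both sides of the following equality have dimension $g+k$, so we may identify
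\begin{equation}
\label{eq:Vperp}
V^\perp=H^0\big(C,K((k+1)p)\big).
\end{equation}
Now put
\begin{equation}
\label{eq:BW}
B=(V\oplus\overline V)\cap H_\RR,\qquad W=(V\oplus\overline V)^\perp .
\end{equation}
The pairing of $V$ with $\overline V$ is perfect by Riemann's bilinear relations. Therefore $V^\perp=V\oplus W$ and $\dim W=2k$.

The projection $H_\RR\to H/F=H^1(C,\cO_C)$ is a real isomorphism. Up to the factor $2\pi i$, it carries the integral classes onto the period lattice of $\Jac(C)$. The span $V^\perp/F$ of the first $k$ flows corresponds to $V^\perp\cap H_\RR=W\cap H_\RR$, which is the orthogonal complement of $B$ in $H_\RR$. This proves

\begin{lem}
\label{lem:rational}
The pointed curve $(C,p)$ is a $k$-abelian soliton if and only if $B$, or equivalently $W$, is defined over $\QQ$.
\end{lem}

\section{Deformations of pointed curves}
\label{sect:deformation}

Here we determine how $B$ moves with $(C,p)$.

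Fix a closed oriented surface $S$ of genus $g\ge3$ with a point $p$, and let $\cT$ be its Teichm\"uller space. A point $t\in\cT$ gives a pointed curve $(C_t,p)$ and an identification of $H^1(C_t,\CC)$ with $H=H^1(S,\CC)$. The cotangent space of $\cT$ at $t$ is
$$
Q_t=H^0(C_t,K^{2}(p)).
$$
Let $\cT_k$ be the open set where $h^0(C_t,\cO(kp))=1$. Over it the spaces $V_t$ form a holomorphic subbundle of the trivial bundle $H$. By (\ref{eq:V}) and (\ref{eq:Vperp}), multiplication of differentials defines a map
\begin{equation}
\label{eq:mu}
\mu:V_t\otimes V_t^\perp\longrightarrow Q_t .
\end{equation}

\begin{prop}
\label{prop:derivative}
Let $k\ge0$ and $t\in\cT_k$. Let $v$ be a holomorphic section of $V$ near $t$, and let $w\in V_t^\perp$. Then for every tangent vector $\xi$ at $t$,
\begin{equation}
\label{eq:derivative}
\langle\partial_\xi v,w\rangle=2\pi i\,\xi(vw).
\end{equation}
\end{prop}

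\begin{proof}
Take a point $x\neq p$ of $C_t$ with a local coordinate $\zeta$. The Schiffer variation at $x$ removes a small disc around $x$ and glues in a new one by $\zeta'=\zeta+s/\zeta$. Its tangent vector $\xi_x$ is the functional $q\mapsto (q/d\zeta^2)(x)$ on $Q_t$; this fixes our normalization of the duality. The $\xi_x$ span the tangent space, so it is enough to treat $\xi=\xi_x$.

On the new disc write $v=f_s(\zeta')\,d\zeta'$. Let $\dot v$ be the derivative of $v$ at $s=0$ on the unchanged part of the curve. It vanishes to order $k$ at $p$, and along the gluing annulus
$$
\dot v=\dot f(\zeta)\,d\zeta+d\big(f_0(\zeta)/\zeta\big).
$$
Thus $\dot v$ extends to a differential of the second kind on $C_t$ whose only pole is at $x$. Every cycle can be moved off the disc, so the class of $\dot v$ is $\partial_\xi v$. In (\ref{eq:cup}) for $\langle\dot v,w\rangle$, the point $p$ contributes nothing, and $x$ contributes $2\pi i\,(vw/d\zeta^2)(x)$.
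\end{proof}

For $k=0$ this is the classical formula for the variation of periods.

Consider the real analytic map
$$
B:\cT_k\longrightarrow \Gr=\Gr(2g-2k,H_\RR),\qquad t\longmapsto B_t .
$$
A tangent vector to $\Gr$ at $B_t$ is a real linear map $B_t\to H_\RR/B_t$. Complexifying it and restricting to $V_t$ identifies the tangent space with
$$
\Hom_\CC\big(V_t,H/(V_t\oplus\overline V_t)\big)=(V_t\otimes W_t)^* .
$$
Proposition~\ref{prop:derivative} now yields

\begin{prop}
\label{prop:dB}
Up to the factor $2\pi i$, the differential of $B$ at $t$ is the transpose of $\mu:V_t\otimes W_t\to Q_t$.
\end{prop}

The fiber of $B$ through $t$ is $\{s\mid V_s\subset B_t\otimes\CC\}$, so it is a complex analytic set. The map $B$ is constant on every connected set of solitons, because $\Gr$ has only countably many rational points.

\section{Monodromy and a density criterion}
\label{sect:criterion}

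The space $W_t$ involves complex conjugation and is hard to compute. We show that in checking the rank of $\mu$ it may be replaced by any complement of $V_t$ in $V_t^\perp$.

Let $G$ be either trivial or generated by an orientation-preserving involution $\sigma$ of $S$ with $2d\ge4$ fixed points, one of which is $p$. In the second case let $\pi:S\to Y$ be the quotient, $h$ the genus of $Y$, and $o=\pi(p)$. The topological type of $(S,\sigma,p)$ depends only on $h$ and $d$. Superscripts $\pm$ denote eigenspaces of $\sigma$; for trivial $G$ we put $H^+=H$ and $H^-=0$.

The fixed locus $\cT^G$ is a connected complex submanifold with cotangent spaces $Q_t^G$. For non-trivial $G$ it is the Teichm\"uller space of $Y$ with the $2d$ branch points marked. We assume that
$$
X=\cT^G\cap\cT_k
$$
is non-empty. It is then connected and dense in $\cT^G$. Let $\Gamma$ be the group of mapping classes of $(S,p)$ represented by homeomorphisms commuting with $G$. It acts on $X$ and on $H$, and $V_{\gamma t}=\gamma V_t$.

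The next lemma uses a familiar argument with transvections; compare \cite[\S4.4]{D}.

\begin{lem}
\label{lem:monodromy}
The image of $\Gamma$ is Zariski dense in $Sp(H^+)\times Sp(H^-)$.
\end{lem}

\begin{proof}
For trivial $G$ the image is $Sp_{2g}(\ZZ)$. Suppose that $G=\langle\sigma\rangle$. A finite index subgroup of the mapping class group of the marked surface $Y$ lifts to $S$. Hence $\Gamma$ has Zariski dense image in $Sp(H^+)$, and it remains to show that the Zariski closure contains $1\times Sp(H^-)$.

Let $b_1,\dots,b_{2d-1}$ be the branch points other than $o$. Choose an embedded graph in $Y$ made of $2h+1$ arcs from $b_1$ to $b_2$ and a path through $b_2,b_3,\dots,b_{2d-1}$, in such a way that its complement is an open disc containing $o$. The preimage of this disc is a disc, so the preimage of the graph has the same first homology as $S$. It follows that the simple closed curves $\delta_e=\pi^{-1}(e)$, where $e$ runs over the edges, are Poincar\'e dual to a basis of $H^-$. The half twist about $e$ lifts to the Dehn twist about $\delta_e$. This lift is trivial on $H^+$ and is a transvection on $H^-$. Thus the Lie algebra $\mathfrak g$ of the Zariski closure contains each $\delta_e^2\in\Sym^2H^-=\mathfrak{sp}(H^-)$.

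If two edges share exactly one endpoint, their curves have intersection number $\pm1$. Starting from the edge $b_2b_3$, we can therefore order the $\delta_e$ so that each one after the first pairs non-trivially with an earlier one. Suppose that $\mathfrak g$ contains $\Sym^2P$ and $\delta^2$, where $P\subset H^-$ and $\langle P,\delta\rangle\ne0$. For $a\in P$ with $\langle a,\delta\rangle\neq0$, the bracket $[a^2,\delta^2]$ is a non-zero multiple of $a\delta$. Such vectors $a$ span $P$, so $\mathfrak g$ contains $\Sym^2(P+\CC\delta)$. By induction $\mathfrak g\supset\Sym^2H^-$.
\end{proof}

A \emph{complement} at $t\in X$ is a $G$-invariant subspace $W$ with $V_t^\perp=V_t\oplus W$. The pairs $(t,W)$ form a complex manifold $\cP$, which is a bundle of affine spaces over $X$. We keep the notation $W_t$ for the complement (\ref{eq:BW}).

\begin{lem}
\label{lem:decouple}
Let $\mathcal Z\subsetneq\cP$ be a closed analytic subset that meets every fiber in an algebraic set. Then $(t,W_t)\notin \mathcal Z$ for all $t$ in a dense open subset of $X$.
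\end{lem}

\begin{proof}
Let $\overline X$ be $X$ with the opposite complex structure. Let $D\subset X\times\overline X$ be the set of $(t,s)$ for which $V_t$ and $\overline V_s$ pair perfectly. It contains the diagonal. Being the complement of a proper analytic subset, it is connected. The map
$$
\Phi:D\longrightarrow\cP,\qquad (t,s)\longmapsto\big(t,(V_t\oplus\overline V_s)^\perp\big)
$$
is holomorphic.

Choose $(t_0,W)\notin \mathcal Z$. Let $I$ be the variety of $G$-invariant isotropic subspaces $V'\subset H$ with $\dim (V')^\pm=\dim V_{t_0}^\pm$. It is homogeneous under $Sp(H^+)\times Sp(H^-)$. Let $I^\circ$ be the Zariski open set of those $V'$ that pair perfectly with $V_{t_0}$ and satisfy $(t_0,(V_{t_0}\oplus V')^\perp)\notin \mathcal Z$. The space $W^\perp$ is symplectic and contains $V_{t_0}$ as a Lagrangian subspace. Any $G$-invariant Lagrangian complement of $V_{t_0}$ in $W^\perp$ belongs to $I^\circ$, so $I^\circ$ is non-empty.

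By Lemma~\ref{lem:monodromy}, $I^\circ$ contains $\gamma\overline V_{t_0}=\overline V_{\gamma t_0}$ for some $\gamma\in\Gamma$. Hence $\Phi^{-1}(\mathcal Z)$ is a proper analytic subset of $D$. A holomorphic function on an open subset of $X\times\overline X$ that vanishes on an open piece of the diagonal vanishes in a neighborhood of that piece. So $\Phi^{-1}(\mathcal Z)$ meets the diagonal in a closed nowhere dense set.
\end{proof}

\begin{thm}[Density criterion]
\label{thm:criterion}
Suppose that for one $t\in X$ and one complement $W$ at $t$, the multiplication map
\begin{equation}
\label{eq:muG}
\mu:(V_t\otimes W)^G\longrightarrow Q_t^G
\end{equation}
is injective. Then the $k$-abelian solitons are dense in $\cT^G$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:decouple} to the locus where (\ref{eq:muG}) has a kernel. On a dense open subset of $X$ the map (\ref{eq:muG}) is then injective for $W=W_t$. Taking invariants in Proposition~\ref{prop:dB}, we see that $B:X\to\Gr^G$ is a submersion there, hence an open map. Each component of $\Gr^G$ is a product of Grassmannians of $H^+_\RR$ and $H^-_\RR$, so its rational points are dense. Their preimages are solitons by Lemma~\ref{lem:rational}.
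\end{proof}

\section{Bielliptic curves and solutions elliptic in $x$ and $y$}
\label{sect:bielliptic}

We now construct $2$-abelian solitons of every genus $g\ge3$.

A double cover $\pi:C\to Y$ branched at $o$ is given by a line bundle $N$ of degree $d$ and a section $b$ of $N^2$ with simple zeros, one of which is $o$. We have $K=\pi^*(K_Y\otimes N)$, and for every integer $m$
\begin{equation}
\label{eq:dictionary}
\begin{aligned}
H^0(C,K(mp))^+&=H^0\big(Y,K_Y(\lfloor (m+1)/2\rfloor\,o)\big),\\
H^0(C,K(mp))^-&=H^0\big(Y,K_Y\otimes N(\lfloor m/2\rfloor\,o)\big).
\end{aligned}
\end{equation}
We always take the coordinate at $p$ so that $\sigma^*z=-z$. Then $\sigma^*U_j=(-1)^jU_j$.

In this section $k=2$, $h=1$ and $d=g-1\ge2$. The image of $\cT^G$ in $\cM_{g,1}$ is the locus $\cB_g$ of bielliptic curves with a marked ramification point. It has dimension $2d$. Trivialize $K_Y$ by a holomorphic form, and let $\eta$ be its pull-back to $C$. By (\ref{eq:dictionary}),
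$$
V=V^-=H^0(Y,N(-o)),\qquad F^-=H^0(Y,N),\qquad (V^\perp)^-=H^0(Y,N(o)).
$$
In particular $\dim V=g-2$, so $X=\cT^G$. Moreover
$$
Q^G=H^0(Y,N^2).
$$
Under these identifications the product of anti-invariant differentials is the product of sections, and $\eta^2$ corresponds to $b$.

Let $W$ be a complement. Then $W^+=H^+$, and $W^-$ has a basis $\omega,\psi$ of the following form: $\omega$ is a holomorphic section of $N$ with $\omega(o)\ne0$, and $\psi$ is a section with a simple pole at $o$. The line $\CC\omega=W^-\cap F$ is determined by $W$.

\begin{lem}
\label{lem:pencil}
If $\omega$ and $\psi$ have no common zero, then the sum $\omega\cdot F^-+\psi\cdot V$ is direct and is a hyperplane in $Q^G$. In particular \emph{(\ref{eq:muG})} is injective.
\end{lem}

\begin{proof}
Suppose that $\omega a=\psi v$ with $a\in F^-$ and $v\in V$. Then $v$ vanishes on the zero divisor of $\omega$, which has degree $d$ and does not contain $o$. It also vanishes at $o$, so $v=0$. The sum is therefore direct, of dimension $d+(d-1)$, while $\dim Q^G=2d$.
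\end{proof}

\begin{prop}
\label{prop:iso}
There is a dense open set $\Omega\subset\cT^G$ such that for $t\in\Omega$ and $W=W_t$, the map \emph{(\ref{eq:muG})} is injective and
\begin{equation}
\label{eq:decomposition}
Q^G=\mu(V\otimes W^-)\oplus\CC\,\omega^2\oplus\CC\,\eta^2 .
\end{equation}
\end{prop}

\begin{proof}
The assertion says that a homomorphism between two vector bundles of rank $2d$ on $\cP$ is invertible at $(t,W_t)$. By Lemma~\ref{lem:decouple} it suffices to find one pair $(t,W)$ where it is invertible. We choose $W$ first and the branch points afterwards.

Take any $(Y,o)$ and any $N$ of degree $d$. Since $N$ and $N(o)$ have no base points, there are $\omega$ and $\psi$ as above without common zeros. The hyperplane
$$
R=\omega\cdot F^-\oplus\psi\cdot V=\mu(V\otimes W^-)\oplus\CC\,\omega^2\subset H^0(Y,N^2)
$$
of Lemma~\ref{lem:pencil} does not involve $b$. It differs from the hyperplane $H^0(Y,N^2(-o))$, because $\omega^2(o)\ne0$. A general section $b$ vanishing at $o$ therefore lies outside $R$. It has simple zeros, since $N^2(-o)$ has degree at least $3$ and so has no base points. The double cover defined by this $b$ satisfies (\ref{eq:decomposition}).
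\end{proof}

Let $\omega_t$ span $W_t^-\cap F_t$, and let $\eta_t$ span $F_t^+$. Since $W_t$ is stable under conjugation,
\begin{equation}
\label{eq:Wt}
W_t=\CC\,\omega_t\oplus\CC\,\overline\omega_t\oplus H^+ .
\end{equation}
Consider the real analytic map
$$
\rho:\cT^G\longrightarrow\mathbb P(H^-)\times\mathbb P(H^+),\qquad t\longmapsto([\omega_t],[\eta_t]).
$$
As $\dim H^-=2d$ and $\dim H^+=2$, its source and target both have complex dimension $2d$.

\begin{lem}
\label{lem:rho}
The map $\rho$ is a local diffeomorphism on $\Omega$.
\end{lem}

\begin{proof}
Let $\xi$ be a tangent vector to $\cT^G$ at $t\in\Omega$ with $d\rho(\xi)=0$. By (\ref{eq:Wt}) we have $dB(\xi)=0$, so $\xi$ annihilates $\mu(V\otimes W^-)$ by Proposition~\ref{prop:dB}. For $k=0$, formula (\ref{eq:derivative}) also holds for real analytic sections of $F$, because derivatives of the coefficients in a holomorphic frame contribute elements of $F=F^\perp$. The derivative $\partial_\xi\omega$ is a multiple of $\omega$, so $\xi(\omega^2)=0$. Likewise $\xi(\eta^2)=0$. Now (\ref{eq:decomposition}) gives $\xi=0$.
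\end{proof}

\begin{thm}[Solitons elliptic in two variables]
\label{thm:main}
Let $g\ge3$, and let $E$ and $E'$ be elliptic curves. For a dense set of $(C,p)\in\cB_g$, the flows $U_1$ and $U_2$ are tangent to elliptic curves in $\Jac(C)$ isogenous to $E$ and $E'$, respectively. Every such $(C,p)$ is a $2$-abelian soliton, and its KP solutions \emph{(\ref{eq:u})} are elliptic in $x$ and elliptic in $y$.
\end{thm}

\begin{proof}
Write $E=\CC/(\ZZ+\tau\ZZ)$ and $E'=\CC/(\ZZ+\tau'\ZZ)$. Since $H^\pm=H^\pm_\RR\oplus\lambda H^\pm_\RR$ for every non-real $\lambda$, the points
$$
([a_1+\tau a_2],[a_1'+\tau'a_2']),\qquad a_i\in H^-_\QQ,\quad a_i'\in H^+_\QQ,
$$
are dense in $\mathbb P(H^-)\times\mathbb P(H^+)$. By Lemma~\ref{lem:rho} their preimages are dense in $\Omega$.

At such a preimage $W_t^-$ is spanned by the rational classes $a_1$ and $a_2$. Its image $W_t^-/\CC\omega_t$ in $H/F$ is the anti-invariant part of $V^\perp/F$, namely $\CC U_1$. In this quotient $a_1=-\tau a_2$. Hence $\CC U_1$ meets the period lattice in a lattice commensurable with a complex multiple of $\ZZ+\tau\ZZ$. So it is tangent to an elliptic curve isogenous to $E$. The same argument applies to $H^+$, $U_2$ and $E'$.

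The sum of the two elliptic curves is an abelian surface whose tangent space has basis $U_1,U_2$. Finally, a second logarithmic derivative of $\theta$ is invariant under the period lattice. Thus (\ref{eq:u}) is doubly periodic in each of $x$ and $y$.
\end{proof}

We next ask whether these solitons can be deformed out of the bielliptic locus. Let $g\ge4$. If $g=4$, remove from $\Omega$ the proper analytic subset where $N\cong\cO_Y(3o)$. Then $h^0(Y,N(-3o))=d-3$ on $\Omega$.

An anti-invariant quadratic differential has odd order at each ramification point, and $\eta$ has simple zeros at exactly these points. Hence $Q^-=\eta\cdot H^0(Y,N(o))$, which has dimension $d+1$. By (\ref{eq:dictionary}), $W^+$ is spanned by $\eta$ and $\wp\eta$, where $\wp$ is the Weierstrass function of $(Y,o)$. Therefore
$$
\mu(V\otimes W^+)=\eta\cdot(V+\wp V),\qquad V\cap\wp V=\wp\cdot H^0(Y,N(-3o)).
$$
So $\mu(V\otimes W^+)$ has dimension $2(d-1)-(d-3)=d+1$, and it equals $Q^-$.

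Together with (\ref{eq:decomposition}), this shows that $\mu(V_t\otimes W_t)$ has codimension two in all of $Q_t$. By Proposition~\ref{prop:dB}, the fiber of $B$ in $\cT_2$ is contained near $t$ in a submanifold of real dimension four. By (\ref{eq:Wt}), the part of this fiber lying in $\cT^G$ is
$$
\rho^{-1}\big(\mathbb P(W_t^-)\times\mathbb P(H^+)\big),
$$
which already has real dimension four by Lemma~\ref{lem:rho}. The two sets thus agree near $t$. The injectivity of (\ref{eq:muG}) makes this set a complex submanifold. On it $\rho$ is the holomorphic period map of the two elliptic curves. We conclude:

\begin{thm}
\label{thm:component}
Let $g\ge4$, and let $t\in\Omega$ be a $2$-abelian soliton. Every small deformation of $(C_t,p)$ through $2$-abelian solitons stays in $\cT^G$. These deformations form a smooth complex surface, on which the period ratios of the elliptic curves tangent to $U_1$ and $U_2$ are local coordinates.
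\end{thm}

\begin{rem}
By \cite{K2}, the poles in $x$ of an elliptic soliton move in $y$ according to the elliptic Calogero--Moser system. For the curves of Theorem~\ref{thm:main}, the unordered configuration of particles is a doubly periodic function of the time $y$, for every initial position $Z$ on the Jacobian.
\end{rem}

\section{Real non-singular solutions}
\label{sect:real}

The set $\Omega$ could in principle contain no real curve, so real solutions need a separate argument. For curves with the maximal number of ovals we can check the hypothesis of Lemma~\ref{lem:pencil} directly.

An \emph{M-curve} is a curve $C$ of genus $g$ with an antiholomorphic involution $\kappa$ whose fixed set $C(\RR)$ consists of $g+1$ ovals. These ovals cut $C$ into two halves. We use the following known result \cite{K1,DN}. If $C$ is an M-curve, $p\in C(\RR)$ and $\kappa^*z=\overline z$, then for $Z$ in a suitable real $g$-dimensional torus, the solution (\ref{eq:u}) of (\ref{eq:KP}) is real and non-singular on $\RR^3$.

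Bielliptic M-curves exist in each genus $g\ge3$. Remove $g$ disjoint closed discs from the upper half of the $w$-plane. Center $g-2$ of them on the imaginary axis, and let the other two be exchanged by $r(w)=-\overline w$. The double of the remaining domain is an M-curve. The holomorphic involution $\sigma=\kappa r$ fixes $0$, $\infty$, and two points on each of the $g-2$ central circles. It has $2g-2$ fixed points, so its quotient is elliptic. Take $p=\infty$.

Using this curve as the surface $S$, we obtain an involution $\kappa$ of $\cT^G$. Its fixed locus $\cT^G_\RR$ is non-empty. It consists of M-curves on which $p$ is real and the real structure commutes with $\sigma$. On each of them we choose $z$ with $\kappa^*z=\overline z$ and $\sigma^*z=-z$.

The zero count in the next proof is of the kind used by Krichever \cite{K3}.

\begin{lem}
\label{lem:Mcurve}
For every $t\in\cT^G_\RR$, the differentials in $W_t^-$ have no common zero.
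\end{lem}

\begin{proof}
Let $A_1,\dots,A_g$ be the ovals not containing $p$. They form half of a symplectic basis and span the $\kappa$-invariant part of $H_1(C,\QQ)$. Let $\psi_1$ and $\psi_2$ be the differentials with sole singularity $dz/z^2$ at $p$ such that $\psi_1$ has zero periods on the $A_j$ and all periods of $\psi_2$ are real. Each is unique. Hence $\kappa^*\psi_i=\overline\psi_i$ and $\sigma^*\psi_i=-\psi_i$.

For any cycle $c$, the period of $\psi_1$ on $c+\kappa c$ vanishes. So all periods of $\psi_1$ are imaginary. Both $\psi_i$ therefore lie in $V^\perp\cap\overline{V}^\perp=W_t$, and being anti-invariant they lie in $W_t^-$.

On each $A_j$ the form $\psi_1$ is real with integral zero, so it has at least two zeros there. It has $2g$ zeros in all. Thus every zero of $\psi_1$ lies on some $A_j$.

The function $\varphi=\Imag\int\psi_2$ is single-valued and harmonic on $C\setminus\{p\}$. Choose the constant of integration so that $\varphi\circ\kappa=-\varphi$. Then $\varphi$ vanishes on $C(\RR)\setminus\{p\}$, and
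$$
\varphi=\frac{\Imag z}{|z|^2}+O(|z|)
$$
near $p$. By the maximum principle, $\varphi>0$ on the half of $C$ where $\Imag z>0$ near $p$. By Hopf's boundary lemma, $d\varphi\neq0$ at every point of every $A_j$. So $\psi_2$ does not vanish at any zero of $\psi_1$.
\end{proof}

\begin{thm}
\label{thm:real}
For every $g\ge3$, the $2$-abelian solitons are dense in $\cT^G_\RR$. They give real non-singular solutions of \emph{(\ref{eq:KP})} of genus $g$ that are elliptic in $x$ and in $y$, with a real period in each variable.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:Mcurve} and \ref{lem:pencil}, the map $B:\cT^G\to\Gr^G$ is a submersion at every point of $\cT^G_\RR$. It commutes with $\kappa$, so it restricts to a submersion from $\cT^G_\RR$ to the $\kappa$-fixed locus in $\Gr^G$. That locus is a union of products of Grassmannians of the joint eigenspaces of $\sigma$ and $\kappa$. These eigenspaces are defined over $\QQ$, so rational points are dense in it. Lemma~\ref{lem:rational} gives the first assertion.

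For such a soliton both $W_t^-$ and $H^+$ are rational, so $U_1$ and $U_2$ are tangent to elliptic curves. The real structure fixes $U_1$ and $U_2$ and preserves the period lattice. Hence the lattices of periods in $x$ and in $y$ are stable under complex conjugation, and each contains a non-zero real number. Reality and non-singularity follow from the result quoted above.
\end{proof}

\section{Abelian solitons of codimension two}
\label{sect:codim2}

Finally we take $g=k+2$. Then $V$ is a pencil, and the kernel of $\mu$ can be written down.

Suppose that $t\in X$, and that the greatest common divisor of the zero divisors of a basis $v_1,v_2$ of $V$ is exactly $kp$. If $v_1w_1+v_2w_2=0$ with $w_i\in V^\perp$, then $w_1=fv_2$ and $w_2=-fv_1$ for some $f\in H^0(C,\cO((2k+1)p))$. The tensor $v_1\otimes w_1+v_2\otimes w_2$ is $G$-invariant exactly when $f$ lies in
\begin{equation}
\label{eq:L}
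L=\{f\in H^0(C,\cO((2k+1)p))\mid \sigma^*f=\det(\sigma|_V)\,f\}.
\end{equation}
For trivial $G$ the condition on $\sigma$ is omitted. The tensor lies in $V\otimes W$ exactly when $fV\subset W$.

Let $W$ range over all $G$-invariant subspaces of $V^\perp$ for which $W^\pm$ has codimension $\dim V^\pm$ in $(V^\perp)^\pm$. A general one is a complement. For a fixed non-zero $f\in L$, the condition $fV\subset W$ has codimension
$$
e=\begin{cases}
4&\text{if } V=V^+\text{ or }V=V^-,\\
2&\text{if }\dim V^+=\dim V^-=1 .
\end{cases}
$$
Indeed, in the first case a subspace of codimension two must contain a given plane. In the second, each of two hyperplanes must contain a given line. If
\begin{equation}
\label{eq:inequality}
\dim L\le e,
\end{equation}
then the union of these conditions over $[f]\in\mathbb P(L)$ has positive codimension. So (\ref{eq:muG}) is injective for a general $W$, and Theorem~\ref{thm:criterion} applies.

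\begin{thm}
\label{thm:codim2}
For $k=2,3,4$, the $k$-abelian solitons are dense in $\cM_{k+2,1}$. For $k=5,6$, they are dense in the locus of curves of genus $k+2$ that are double covers of a curve of genus $3$, with $p$ a ramification point.
\end{thm}

\begin{proof}
In each case we exhibit one curve for which $\dim V=2$, the base divisor of $V$ is $kp$, and (\ref{eq:inequality}) holds.

\emph{The cases $k=2,3,4$.} Let $G$ be trivial and $(C,p)$ general. Then $p$ is not a Weierstrass point, so $\dim V=2$ and $p$ is not a base point of $|K-kp|$. A base point $x\ne p$ would give a function with polar divisor $mp+x$, where $1\le m\le g-2$. Such a function has at most $2g+m+1$ finite critical values. Modulo affine maps of the target, these pointed curves depend on at most $2g+m-1\le 3g-3$ parameters. So a general $(C,p)$ has no such base point. Riemann--Roch gives $\dim L=h^0(C,\cO((2k+1)p))=k\le4$.

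\emph{The case $k=6$.} Here $h=3$ and $d=3$. Let $o\in Y$ be a point that is not a Weierstrass point, and let $N$ be general. A general line bundle of degree at least $4$ on $Y$ is non-special and has no base points. This applies to $N^2(-o)$, of degree $5$, so a suitable section $b$ exists. It also applies to $K_Y\otimes N(-3o)$, of degree $4$. By (\ref{eq:dictionary}),
$$
V^+=H^0(Y,K_Y(-3o))=0,\qquad V^-=H^0(Y,K_Y\otimes N(-3o)).
$$
Thus $V=V^-$ is a pencil with base divisor $6p$. The space $L=H^0(Y,\cO(6o))$ has dimension $4$.

\emph{The case $k=5$.} Here $h=3$ and $d=2$. Take $o$ as before and $N$ general. The bundles $N^2(-o)$ and $K_Y\otimes N(-3o)$ are general of degree $3$. Each has a unique effective divisor, which is reduced and avoids any finite set of points fixed in advance. Call these divisors $D_1$ and $D_2$, and let $o+D_1$ be the branch divisor. By (\ref{eq:dictionary}), both
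$$
V^+=H^0(Y,K_Y(-2o))\quad\text{and}\quad V^-=H^0(Y,K_Y\otimes N(-3o))
$$
are lines. Let $D_0$ be the divisor in $|K_Y-2o|$; it does not contain $o$. Generators of $V^+$ and $V^-$ have divisors
$$
5p+\pi^*D_0+\tfrac12\pi^*D_1\qquad\text{and}\qquad 6p+\pi^*D_2 .
$$
We know that $D_2$ avoids $D_0$ and $o$. Suppose that $D_2=x_1+x_2+x_3$ and $x_1\in D_1$. From $2D_2\sim 2K_Y-5o+D_1$ we get
$$
x_1+2x_2+2x_3\sim 2K_Y-5o+(D_1-x_1).
$$
The right side lies on a fixed surface in $\Pic^5(Y)$. The left side defines a surjective map $Y^3\to\Pic^5(Y)$, so this does not happen for general $N$. Hence the base divisor of $V$ is $5p$. The space $L$ consists of the anti-invariant functions with a pole of order at most $11$ at $p$. It is $H^0(Y,N^{-1}(6o))$. This bundle is general of degree $4$, so $\dim L=2$.
\end{proof}

\begin{rem}
For $k=3$ the theorem gives solutions of (\ref{eq:KP}) of genus $5$ in which all three variables $x,y,t$ move on one abelian threefold. For trivial $G$, the map (\ref{eq:muG}) can be injective only if $2k(g-k)\le3g-2$. Theorem~\ref{thm:main} and the cases $k=5,6$ show that solitons exist beyond this bound. We do not know whether they exist for infinitely many pairs $(k,g)$ with $3\le k\le g-2$.
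\end{rem}

\end{document}
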